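\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd,mathrsfs,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Ch}{\mathrm{Ch}}

\begin{document}

\title[The Chern character for all higher twists]{The Chern character for all higher twists, its optimal denominators, and integral spherical T-duality}
\author{Claude}
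\date{Autonomous unpublished manuscript}

\begin{abstract}
For every twist of complex K-theory on a finite complex of dimension at most $d$, where $d\ge4$, we construct a Chern character isomorphism onto twisted cohomology with coefficients in $\ZZ[1/\lfloor d/2\rfloor!]$. We show that each of the inverted primes has to be inverted. Over this ring, all differentials of the twisted Atiyah--Hirzebruch spectral sequence are Massey products. We also prove spherical T-duality in integral higher twisted K-theory over a base of any dimension, and determine which pairs of sphere bundles carry dual twists.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The aim of this paper is to find out how much of higher twisted K-theory can be computed with cochains. D-brane charges lie in twisted K-theory, the fields that measure them are twisted closed forms, and the Chern character translates between the two \cite{MM,BCMMS}. With real coefficients this translation loses every torsion charge. We show that, for any twist, it need only lose the torsion at primes not exceeding half the dimension of spacetime. We first recall the earlier work.

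For twists in $H^3(X;\ZZ)$ the Chern character was constructed in \cite{BCMMS,AS}. Macdonald, Mathai and Saratchandran \cite[Theorem 4.19]{MMS} treated the higher twists that are pulled back from an odd sphere, and obtained an isomorphism over $\RR$. They left open whether the differentials of the real Atiyah--Hirzebruch spectral sequence are Massey products \cite[Remark 4.20]{MMS}. Over $\QQ$ or $\RR$, a Chern character for general twists is available from homotopy theory \cite{Teleman,FHT,BN}; see also \cite{FSS}. None of these characters detects torsion. Without a twist, bounds on the denominators go back to Adams \cite{Adams}; see also Thomas \cite{Thomas}. For torsion twists of degree three, Crowley and Gu \cite{CG} use Massey products at a prime $p$ to solve the period-index problem in dimensions up to $2p+2$.

Our main result is Theorem \ref{main}. Let $\tau$ be any twist on a finite complex $X$ of dimension at most $d$, where $d\geq4$, and let $\Lambda\subset\RR$ be a ring in which $\lfloor d/2\rfloor!$ is invertible. We associate with $\tau$ a class $w\in H^1(X;\ZZ_2)$ and a cochain $h=h_3+h_5+\cdots$ with coefficients in $\Lambda$ such that $\delta h+h\cup h=0$. We then construct a natural isomorphism
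\[
\Ch:K^*_\tau(X)\otimes\Lambda\xrightarrow{\ \cong\ }H^*\big(C^*(X;\Lambda_w),\ \delta+h\,\cup\big).
\]
The condition on $\Lambda$ is necessary as well as sufficient (Theorem \ref{sharp}). For $\Lambda=\RR$ one may take $h$ to be a closed odd form, and this contains the cohomotopy case. The new content is the coefficient ring, and to our knowledge it is new even for twists of degree three. The character also identifies the differentials over $\Lambda$ with Massey products (Theorem \ref{massey}). This answers the question of \cite{MMS}, for all twists.

The proof replaces a Postnikov section of connective K-theory by a differential graded algebra. At the smallest prime $p$ that is not inverted, the two can differ, because of the first $k$-invariant $\beta P^1$ of K-theory. We show that this difference does not depend on the twist and is invisible in degrees zero and one. This step gives the optimal range.

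Spherical T-duality in integral K-theory was known for top degree fluxes on sphere bundles whose base has dimension one more than the fibre \cite{BEM18}, \cite[Theorem 3.8]{MMS}. We prove it for all twists and all finite bases (Theorem \ref{duality}). We then decide when dual twists exist. If $V\oplus\hat V$ has rank $2m\ge6$, the bundles $S(V)$ and $S(\hat V)$ carry dual twists if and only if $V\oplus \hat V$ is spin$^c$ and its Euler class vanishes in $ku^6$ of the base (Theorem \ref{existence}). In the setting of \cite{MMS}, the hypothesis that the base be torsion free can be replaced by a condition on $W_3$, and this condition cannot simply be dropped (Corollary \ref{top} and Example \ref{counter}).

\section{Preliminaries}

We work in the $\infty$-category of spectra and identify an abelian group with its Eilenberg--Mac\,Lane spectrum. Differential graded algebras and their modules are regarded as ring and module spectra \cite[\S7.1]{Lurie}. A spectrum is \emph{$c$-connective} if $\pi_i=0$ for $i<c$, and $\langle c\rangle$ denotes the $c$-connective cover. We write $ku$ for connective K-theory and $u\in\pi_2ku$ for the Bott class. A \emph{complex} is a finite simplicial set. Any finite CW complex is homotopy equivalent to one of the same dimension.

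For a ring spectrum $R$, a map $X\to BGL_1R$ is a local system $L$ of free $R$-modules of rank one \cite{ABG}. Let $\Gamma(X;L)$ be its spectrum of sections, and let $\Gamma(X,Y;L)$ be the fibre of restriction to $Y\subset X$. If the fibres of a local system are $c$-connective, then $\Gamma(X,Y;L)$ is $(c-\dim X)$-connective. The universal cover of $BGL_1R$ is denoted $BSL_1R$.

A \emph{twist} is a map $\tau:X\to BGL_1KU=BGL_1ku$. If $L$ is its local system of $ku$-modules, then
\[
K^j_\tau(X,Y)=\pi_{-j}\Gamma(X,Y;L\wedge_{ku}KU).
\]
By \cite{DP,Pennig}, twists are the same as bundles with fibre $\mathcal O_\infty\otimes\mathcal K$, and these groups are the K-groups of the section algebras. As in \cite{MMS}, bold indices are taken modulo $2$. Homotopy classes of twists form the group $g^1(X)$, where $g=gl_1KU$.

A real vector bundle $V$ of rank $a$ defines the twist $o(V)=ku\wedge S^{V-a}$. The map
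\begin{equation}\label{split}
B\ZZ_2\times BSL_1ku\longrightarrow BGL_1ku,\qquad(\ell,\tau_0)\longmapsto o(\ell)+\tau_0,
\end{equation}
where $\ell$ is a real line bundle, is an isomorphism on homotopy groups. So every twist has a \emph{sign} $w=w_1(\ell)\in H^1(X;\ZZ_2)$.

\begin{lemma}\label{sphere}
Let $q\geq1$, and let $L$ be the local system on $S^{q+1}$ classified by $c\in\pi_{q+1}BGL_1R=\pi_qR$. Then the connecting map
\[
R=\Gamma(*;L)\longrightarrow\Sigma\Gamma(S^{q+1},*;L)=\Sigma^{-q}R
\]
is multiplication by $c$, up to a sign depending only on $q$.
\end{lemma}

\begin{proof}
Trivialise $L$ on the two hemispheres. The clutching function is $1+c$, so $\Gamma(S^{q+1};L)$ is the fibre of the map $R\oplus R\to R\oplus\Sigma^{-q}R$ given by $(x,y)\mapsto(x-y,-cy)$. Now cancel one copy of $R$.
\end{proof}

We use three classical results.
\begin{itemize}
\item (Serre) The stable stems $\pi_i^s$ are finite for $i>0$, and have no $p$-torsion for $0<i<2p-3$.
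\item (Adams--Priddy \cite{AP}) For every prime $p$ there is an equivalence of spectra $g\langle4\rangle_{(p)}\simeq\Sigma^4ku_{(p)}$.
\item (Atiyah--Bott--Shapiro \cite{ABS}) A spin$^c$ bundle $V$ has a Thom class in $ku$, so $o(V)$ is trivial. Conversely, a bundle with a Thom class in $ku$ is spin$^c$. Indeed, the first $k$-invariant $\beta Sq^2$ of $ku$ sends the cohomological Thom class $U$ to $W_3(V)U$.
\end{itemize}

\section{Higher twisted K-theory and the Chern character}

In this section we construct the Chern character. We first describe local systems over a truncated polynomial ring by cochains. Next we turn the universal twist into such a local system. Finally we compare the sections of the two. An integer $N\geq1$ is fixed throughout.

\subsection{Twisting cochains}

Let $\Lambda$ be a subring of $\RR$. We write $(\sC(X),d)$ for the normalised cochains of a simplicial set $X$ with coefficients in $\Lambda$, with the cup product. When $\Lambda=\RR$, we also allow $\sC(X)$ to be the algebra of compatible families of smooth forms on the simplices of $X$. In both cases the following hold \cite[\S\S10--11]{FHTh}:
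\begin{itemize}
\item $\sC(X)=\mathrm{Hom}(X,\sC(\Delta^\bullet))$, and $\sC^q(X)=0$ for $q>\dim X$;
\item the unit $\Lambda\to\sC(\Delta^n)$ is a quasi-isomorphism;
\item restriction $\sC(X)\to\sC(Y)$ to a subcomplex is onto.
\end{itemize}
The kernel of this restriction is denoted $\sC(X,Y)$. Put $R=\Lambda[u]/(u^{N+1})$, where $u$ has cohomological degree $-2$.

\begin{definition}
A \textbf{twisting cochain} on $X$ is an element $h=\sum_{k=1}^Nh_{2k+1}u^k$ of $\sC(X)\otimes R$, with $h_i\in\sC^i(X)$, such that $dh+h^2=0$. The \textbf{twisted differential} is $D=d+h\,\cdot$.
\end{definition}

For forms we have $h^2=0$, so $h$ is simply a closed odd form. If $\dim X\le2N+1$, the equation $dh+h^2=0$ remains true on setting $u=1$. Then $D$ is an odd differential on $\sC(X,Y)$, and we denote its cohomology by $H^{\mathbf j}_h(X,Y;\Lambda)$. In this case
\begin{equation}\label{periodic}
H^j(\sC(X,Y)\otimes R,D)=H^{\mathbf j}_h(X,Y;\Lambda),\qquad j=0,1.
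\end{equation}
Indeed, in degrees $0$ and $1$ the complex on the left consists of all even and all odd cochains. In degree $2$ it omits only $\sC^0$, which does not meet the image of $D$. In degree $-1$ it omits only $\sC^{2N+1}$, on which $D$ vanishes. Under \eqref{periodic}, the connecting maps of the six-term sequence of $(X,Y)$ are $\partial$ on $H^0$ and $\partial\circ u$ on $H^1$.

Let $\Tw_N$ be the simplicial set whose $n$-simplices are the twisting cochains on $\Delta^n$. A twisting cochain on $X$ is then a map $X\to\Tw_N$. It assigns to each simplex $s:\Delta^n\to X$ the $R$-module
\[
L_h(s)=(\sC(\Delta^n)\otimes R,\ d+s^*h).
\]
Filtering by powers of $u$ shows that every simplicial operator induces a quasi-isomorphism, and at a vertex we get $R$. Thus $L_h$ is a local system. Its reduction modulo $u$ is constant, so we obtain a map $\Tw_N\to BSL_1R$. The next proposition is a form of the correspondence between twisting cochains and local systems due to Brown \cite{Brown}; compare \cite{CHL}.

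\begin{proposition}\label{cochains}
\begin{enumerate}
\item For a pair of complexes there is a natural equivalence $(\sC(X,Y)\otimes R,D)\simeq\Gamma(X,Y;L_h)$.
\item $\Tw_N$ is a Kan complex, and $\Tw_N\to BSL_1R$ is a homotopy equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The complex $(\sC(X)\otimes R,D)$ is the limit of the $L_h(s)$ over the simplices of $X$, and $\Gamma(X;L_h)$ is their homotopy limit. The canonical map from the first to the second is an equivalence for $X=\Delta^n$. Both sides turn the attachment of a simplex into a homotopy pullback, the first because restrictions are onto. Induction on the dimension and on the number of simplices proves the absolute case. The relative case follows by taking fibres.

(2) Let $\sZ^q\subset\sC^q(\Delta^\bullet)$ be the simplicial group of cocycles. The simplicial group $\sC^q(\Delta^\bullet)$ is contractible because restrictions are onto. The exact sequences
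\[
0\to\sZ^q\to\sC^q(\Delta^\bullet)\to\sZ^{q+1}\to0
\]
then show that $\sZ^q$ is a $K(\Lambda,q)$.

Given an $n$-simplex of $\Tw_{k-1}$, the cochain $\sum_{i+j=k}h_{2i+1}h_{2j+1}$ is closed, hence exact on $\Delta^n$. So the simplex lifts to $\Tw_k$, and its lifts form a torsor under $\sZ^{2k+1}$. Therefore $\Tw_k\to\Tw_{k-1}$ is a principal fibration, and $\Tw_0$ is a point. It follows that $\Tw_N$ is a Kan complex whose nonzero homotopy groups are $\pi_{2k+1}=\Lambda$ for $1\le k\le N$.

An element of $\pi_{2k+1}$ is represented by $h=zu^k$, where $z$ is a top degree cocycle on $S=\Delta^{2k+1}/\partial\Delta^{2k+1}$. The Postnikov filtration of $L_h$ is the filtration by powers of $u$. By (1), the connecting map
\[
\pi_0R\to\pi_{-1}\Gamma(S,*;L_h)=H^{2k+1}(S;\pi_{2k}R)
\]
therefore sends $1$ to $[D1]=[z]u^k$. By Lemma \ref{sphere}, $L_h$ is classified by $\pm[z]u^k$. Our map is thus bijective on all homotopy groups.
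\end{proof}

In particular, homotopic twisting cochains have isomorphic twisted cohomology.

\subsection{The universal local system}\label{universal}

In this subsection and the next we take $\Lambda=\ZZ[1/N!]$. Let $P$ denote Postnikov truncation to degrees at most $2N$, and put $\kappa=ku[1/N!]$. Consider the commutative ring spectra
\[
A=P\kappa,\qquad B=P(\Lambda\wedge\kappa),\qquad T=P(\Lambda\wedge\Lambda).
\]
The Hurewicz map $A\to B$ is a truncation of the integral Chern character of \cite{Adams}. There are two ring maps $\eta_L,\eta_R:\Lambda\to T$, the inclusions of the left and right factors. The map $\kappa\to\Lambda$ induces a square
\begin{equation}\label{square}
\begin{CD}
A @>>> B\\
@VVV @VVV\\
\Lambda @>{\eta_R}>> T.
\end{CD}
\end{equation}

\begin{lemma}\label{pullback}
We have $\pi_0T=\Lambda$ and $\pi_iT=0$ for $0<i<2N$. The map $B\to T$ is onto on homotopy groups, and \eqref{square} is a homotopy pullback.
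\end{lemma}

\begin{proof}
Let $\bar S$ be the cofibre of the unit $\mathbb S[1/N!]\to\Lambda$, where $\mathbb S$ is the sphere spectrum. Every prime $p>N$ satisfies $2p-3\geq2N-1$. By Serre's theorem, $\bar S$ is therefore $2N$-connective with torsion homotopy groups. This gives the first assertion, and shows that $\pi_i(\Lambda\wedge\Lambda)$ is torsion for $i>0$.

The fibre $J$ of $\kappa\to\Lambda$ is $2$-connective, so $\bar S\wedge J$ is $(2N+2)$-connective. Hence $\pi_iJ\to\pi_i(\Lambda\wedge J)$ is bijective for $i\le2N$. These groups are torsion free, so the connecting maps $\pi_{i+1}(\Lambda\wedge\Lambda)\to\pi_i(\Lambda\wedge J)$ vanish for $i\le2N$. We obtain exact sequences
\[
0\to\pi_iJ\to\pi_iB\to\pi_iT\to0,\qquad i\le2N.
\]
Thus the map between the vertical fibres of \eqref{square} is an equivalence.
\end{proof}

Let $I$ be the fibre of $B\to T$. We now form the same pullback with the other unit:
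\[
A'=B\times_{T,\eta_L}\Lambda.
\]
Both $B\to T$ and $\eta_L$ are maps of $\Lambda$-algebras, where $\Lambda$ acts through the left factor. So $A'$ is a commutative $\Lambda$-algebra.

By Lemma \ref{pullback}, $\pi_*A$ and $\pi_*A'$ embed in $\pi_*B$ with the same image $\Lambda\oplus\pi_*I$. Therefore $\pi_*A'=\Lambda[u]/(u^{N+1})$. The free associative $\Lambda$-algebra on a class of degree two is $\Lambda[u]$. Mapping it to $A'$ and applying $P$ gives an equivalence of associative $\Lambda$-algebras
\begin{equation}\label{formal}
R\simeq A'.
\end{equation}

Let $\cB$ be a Kan complex modelling $BSL_1ku$. It carries the universal local system $L$, together with a trivialisation of $L\wedge_{ku}\ZZ$. Write $L_A=L\wedge_{ku}A$, and define $L_B$ and $L_I$ in the same way. By \eqref{square}, the trivialisation identifies $L\wedge_{ku}T$ with the constant system $T$. So there is a $B$-linear map $q:L_B\to T$ with fibre $L_I$, and
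\[
L_A=L_B\times_{T,\eta_R}\Lambda.\qquad\text{We define}\qquad L'=L_B\times_{T,\eta_L}\Lambda.
\]
Then $L'$ is a local system of $A'$-modules, and its fibre at the base point is $A'$. The map $L'\wedge_{A'}B\to L_B$ is an equivalence, since it is one at the base point. By \eqref{formal}, $L'$ is classified by a map
\begin{equation}\label{classify}
\cB\longrightarrow BSL_1R.
\end{equation}
On $\pi_{2k+1}$, for $1\le k\le N$, this map sends $u^k$ to $u^k$. This is true after extending scalars to $B$, and $\pi_*A'\to\pi_*B$ is injective.

\subsection{The even and odd comparison maps}

If $N+1$ is prime, the two units are different maps of spectra. They do agree on the first space of the spectrum $\Lambda$, and this is enough for our purpose.

Write $Q=\Omega^\infty\Sigma$. The space $Q\Lambda=K(\Lambda,1)$ is the $\Lambda$-localisation of $S^1$, and $QT$ is $\Lambda$-local. Hence a pointed map $Q\Lambda\to QT$ is determined up to pointed homotopy by its restriction to $S^1$. Both $Q\eta_R$ and $Q\eta_L$ restrict to $1\in\pi_0T$. Choose a pointed homotopy $\gamma$ from the first to the second.

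A point of $QL_A$ is a triple $(b,x,\alpha)$, with $b\in QL_B$, $x\in Q\Lambda$ and $\alpha$ a path from $qb$ to $\eta_Rx$. Concatenation of paths defines a fibrewise pointed equivalence over $\cB$,
\[
\chi:QL_A\longrightarrow QL',\qquad\chi(b,x,\alpha)=(b,x,\alpha*\gamma(x)).
\]
It commutes with the maps to $QL_B$. Since $\gamma$ is pointed, it also commutes with the maps from $QL_I$.

Now pull back along a twist $X\to\cB$ and take sections. We obtain natural bijections
\[
\chi:\pi_j\Gamma(X,Y;L_A)\longrightarrow\pi_j\Gamma(X,Y;L'),\qquad j\geq-1.
\]
They are induced by maps of pointed spaces. So they commute with the connecting maps $\partial:\pi_j\to\pi_{j-1}$ for $j\geq0$, and they are additive for $j\geq0$. Two properties of the odd case remain to be checked.

\begin{lemma}\label{additive}
The bijection $\chi$ is additive on $\pi_{-1}$, and it commutes with multiplication by $u$ from $\pi_{-1}$ to $\pi_1$.
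\end{lemma}

\begin{proof}
Take sections $\xi_i=(b_i,x_i,\alpha_i)$ for $i=1,2$. Then $\chi(\xi_1+\xi_2)$ and $\chi\xi_1+\chi\xi_2$ have the same first two components. Their third components differ by the loop $\epsilon(x_1,x_2)$ that compares $\gamma(x_1+x_2)$ with $\gamma(x_1)+\gamma(x_2)$. Here
\[
\epsilon:Q\Lambda\times Q\Lambda\longrightarrow\Omega QT=\Omega^\infty T
\]
is a pointed map that does not depend on the twist. The failure of additivity is thus the image of $\epsilon(x_1,x_2)$ under the second map in the exact Mayer--Vietoris sequence
\[
\pi_0\Gamma(X,Y;L_B)\oplus\pi_0\Gamma(X,Y;\Lambda)\to\pi_0\Gamma(X,Y;T)\to\pi_{-1}\Gamma(X,Y;L').
\]

The source of $\epsilon$ is a localised torus, and $\pi_1T=0$. So $\epsilon$ is the pullback of an element of $\pi_2T$. If $N\geq2$, this group is zero. If $N=1$, the element lifts to $\pi_2B$ by Lemma \ref{pullback}. In that case $L_B\langle2\rangle$ is the constant system $\Sigma^2\pi_2B$, because $\cB$ is simply connected. Hence $\epsilon(x_1,x_2)$ comes from $\pi_0\Gamma(X,Y;L_B)$, and its image is again zero.

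For the second assertion, the class $u\in\pi_2I$ defines a $B$-linear map $\Sigma^2B\to I$. The composite $\Sigma^2A\to\Sigma^2B\to I\to A$ is $A$-linear and sends $1$ to $u$, so it is multiplication by $u$. The same holds for $A'$. Multiplication by $u$ therefore factors as
\[
\Sigma^2L_A\to\Sigma^2L_B\to L_I\to L_A\qquad\text{and}\qquad\Sigma^2L'\to\Sigma^2L_B\to L_I\to L',
\]
with the same middle map. Since $\chi$ commutes with the outer maps, it commutes with $u$.
\end{proof}

\subsection{The Chern character for an arbitrary twist}

We represent a twist by a simplicial map to $B\ZZ_2\times\cB$, using \eqref{split}. For the sign $w$, let $H^{\mathbf j}_h(X,Y;\Lambda_w)$ be the cohomology of $D$ on cochains or forms with coefficients in the local system $\Lambda_w$. We can now prove the main theorem.

\begin{theorem}\label{main}
Let $N\geq1$, and let $\Lambda\subset\RR$ be a subring in which $N!$ is invertible. Let $(X,Y)$ be a pair of complexes with $\dim X\le2N+1$, and let $\tau$ be any twist on $X$, with sign $w$. If $N=1$, assume that $w=0$. Then there are a twisting cochain $h=h(\tau)$ on $X$ and group isomorphisms
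\[
\Ch:K^{\mathbf j}_\tau(X,Y)\otimes\Lambda\xrightarrow{\ \cong\ }H^{\mathbf j}_h(X,Y;\Lambda_w),\qquad j=0,1.
\]
Both $h$ and $\Ch$ are natural under pullback, and $\Ch$ is an isomorphism of six-term exact sequences.
\end{theorem}

\begin{proof}
Put $\Lambda_0=\ZZ[1/N!]$, and carry out the two preceding subsections over $\Lambda_0$. Compose \eqref{classify} with extension of scalars to $\Lambda$. By Proposition \ref{cochains}(2), we may choose once and for all a twisting cochain $h$ on $\cB$ and an equivalence $L'\wedge_{\Lambda_0}\Lambda\simeq L_h$. Define $h(\tau)$ by pulling back $h$.

Suppose first that $\tau$ maps into $\cB$. The cofibre of $L\to L\wedge_{ku}KU$ has homotopy only in degrees at most $-2$, and so does its spectrum of sections. The fibre of $L[1/N!]\to L_A$ is $(2N+2)$-connective, so its spectrum of sections is $1$-connective. Therefore
\[
K^j_\tau(X,Y)\otimes\Lambda_0\cong\pi_{-j}\Gamma(X,Y;L_A),\qquad j=0,1,
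\]
and the two connecting maps of the six-term sequence become $\partial$ and $\partial\circ u$. By Lemma \ref{additive}, $\chi$ is an isomorphism from these groups to $\pi_{-j}\Gamma(X,Y;L')$ that commutes with both connecting maps. Since $X$ is finite and $\Lambda$ is flat over $\Lambda_0$, tensoring with $\Lambda$ gives $\pi_{-j}\Gamma(X,Y;L_h)$. Proposition \ref{cochains}(1) and \eqref{periodic} identify this group with $H^{\mathbf j}_h(X,Y;\Lambda)$. The composite is $\Ch$, and each step is natural.

In general, write $\tau=o(\ell)+\tau_0$ and put $h(\tau)=h(\tau_0)$. We may assume $N\geq2$, so that $2$ is invertible. Let $\tilde X=S(\ell)$ be the associated double cover. After inverting $2$, the fibrewise cofibre sequence
\[
S^{\ell-1}\to S(\ell)_+\to S^0
\]
identifies $S^{\ell-1}$ with the $(-1)$-eigensummand of the deck involution. Thus $K^*_\tau(X,Y)\otimes\Lambda$ is the $(-1)$-eigenspace in $K^*_{\tau_0}(\tilde X,\tilde Y)\otimes\Lambda$. Likewise $H^*_h(X,Y;\Lambda_w)$ is the $(-1)$-eigenspace in $H^*_h(\tilde X,\tilde Y;\Lambda)$. By naturality, the character on $\tilde X$ commutes with the involution, and we restrict it to these eigenspaces.
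\end{proof}

Taking $N=\lfloor d/2\rfloor$ gives the statement in the introduction. In dimensions at most three, twists with $w=0$ need no denominators, and the others are covered by $N=2$.

\begin{remark}\label{classical}
The maps $A\to B\leftarrow A'$ are rational equivalences. So $\Ch\otimes\QQ$ is induced by $ku\to\QQ\wedge ku$, and for the trivial twist it is the classical Chern character.

Suppose that $\tau$ is the pullback of the generator of $\pi_{2k+1}BGL_1ku$ along a map $\lambda:X\to S^{2k+1}$. By the description of \eqref{classify} on homotopy groups, $h(\tau)$ is homotopic to $\pm\lambda^*z$, where $z$ is a fundamental cocycle of the sphere. For $\Lambda=\RR$ this gives the cohomotopy case treated in \cite{MMS}.

If $X$ is a smoothly triangulated compact manifold, then $\Omega^*(X)\to\sC(X)$ is a quasi-isomorphism. Write $h=H+d\beta$ with $H$ smooth. Multiplication by $e^\beta$ and the filtration by degree then identify $H^*_h(X;\RR)$ with the cohomology of $(\Omega^*(X),d+H)$.

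The universal cochain $h$ is specified up to homotopy by \eqref{classify}. We do not give a closed formula for it.
\end{remark}

\subsection{The denominators are optimal}

\begin{theorem}\label{sharp}
Let $\Lambda\subset\RR$ be a subring in which $\lfloor d/2\rfloor!$ is not invertible. Then there is a complex $X$ of dimension at most $d$ such that $K^0(X)\otimes\Lambda$ is not isomorphic to $H^{\mathbf0}_h(X;\Lambda)$ for any twisting cochain $h$.
\end{theorem}

\begin{proof}
Choose a prime $p\le d/2$ that is not invertible in $\Lambda$. Let $X$ be the $2p$-skeleton of the infinite lens space $B\ZZ_p$, with its standard cell structure. Its odd cohomology vanishes. For $1\le i\le p$, the group $H^{2i}(X;\ZZ)=\ZZ_p$ is generated by $c^i$, where $c$ is the Chern class of the standard line bundle $\xi$.

The homotopy groups of $\Tw_N$ lie in odd degrees, so every twisting cochain on $X$ is null-homotopic. The torsion subgroup of $H^{\mathbf0}_h(X;\Lambda)$ is therefore killed by $p$.

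On the other hand, the Atiyah--Hirzebruch spectral sequence of $X$ collapses, so $\tilde K^0(X)$ is a finite $p$-group. Put $x=[\xi]-1$. The element $x^p$ has leading term $c^p$, so it is nonzero. The relation $(1+x)^p=1$ shows that $x^p\in p\tilde K^0(X)$. Since $\Lambda$ is flat and $\Lambda/p\neq0$, the torsion group $\tilde K^0(X)\otimes\Lambda$ is not killed by $p$.
\end{proof}

\section{Spherical T-duality}

\subsection{Background}

T-duality for circle bundles with flux is due to Bouwknegt, Evslin and Mathai \cite{BEM04}. Bunke and Schick \cite{BS} described it by a Thom class on the fibrewise join of the two bundles. Spherical T-duality was introduced in \cite{BEM14}. The join was used for higher spheres by Lind, Sati and Westerland \cite{LSW}, and Cavalcanti, Heemskerk and Uribe \cite{CHU} allowed fibres of different dimensions. These two papers allow bases of any dimension, but the theories in their duality theorems are rational. In fact, by \cite{LSW}, beyond circle bundles this is forced if the twist is required to factor through an Eilenberg--Mac\,Lane space.

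For top degree fluxes on $S^n$-bundles over $(n+1)$-manifolds, \cite{BEM18} applies the method of Bunke and Schick to integral K-theory. We use the same method, with the Thom class replaced by an arbitrary twist. The main work is to decide when such a twist exists.

\subsection{T-dual twists}

Let $M$ be a connected complex. Let $V$ and $\hat V$ be real vector bundles over $M$, of positive ranks $a$ and $b$ with $a+b=2m\geq4$. Put
\[
W=V\oplus\hat V,\qquad Z=S(V),\qquad\hat Z=S(\hat V),\qquad E=S(W).
\]
Then $E$ is the homotopy pushout of $Z\leftarrow Z\times_M\hat Z\to\hat Z$. So a twist $\sigma$ on $E$ consists of twists $\tau$ on $Z$ and $\hat\tau$ on $\hat Z$, together with an isomorphism between their pullbacks to $Z\times_M\hat Z$.

\begin{definition}
The \textbf{degree} of $\sigma$ is its restriction to a fibre, an element of $\pi_{2m-1}BGL_1KU=\ZZ$. If the degree is $\pm1$, we call $\sigma$ a \textbf{Thom twist} and say that $(Z,\tau)$ and $(\hat Z,\hat\tau)$ are \textbf{T-dual}.
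\end{definition}

Excision identifies the pair $(E,Z)$ with $(D(V)\times_M\hat Z,\ Z\times_M\hat Z)$. The connecting map therefore gives
\[
\Phi:K^j_\tau(Z)\xrightarrow{\ \partial\ }K^{j+1}_\sigma(E,Z)=K^{j+1-a}_{\hat\tau-o(V)}(\hat Z).
\]
This is the Fourier--Mukai transform. It pulls back to $Z\times_M\hat Z$, applies the isomorphism of twists, and then applies the Gysin map of $Z\times_M\hat Z\to\hat Z$.

\begin{theorem}\label{duality}
If $\sigma$ is a Thom twist, then $\Phi$ is an isomorphism. In particular, if $V$ is spin$^c$, then $K^j_\tau(Z)\cong K^{j+1-a}_{\hat\tau}(\hat Z)$. Conversely, if $\Phi$ is an isomorphism over a point of $M$, then $\sigma$ is a Thom twist.
\end{theorem}

\begin{proof}
The map $\Phi$ is an isomorphism in all degrees exactly when $K^*_\sigma(E)=0$. Let $c$ be the degree of $\sigma$. By Lemma \ref{sphere}, the sections over one fibre of $E$ form the fibre of
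\[
\pm cu^{m-1}:KU\to\Sigma^{2-2m}KU.
\]
This spectrum is zero if and only if $c=\pm1$, which proves the converse. Sections over $E$ may be computed first along the fibres and then over $M$. So if $c=\pm1$, then $K^*_\sigma(E)=0$.
\end{proof}

\subsection{Existence of dual twists}

We write $M^W$ for the Thom space of $W$. If $W$ is spin$^c$, its Euler class $e_{ku}(W)\in ku^{2m}(M)$ is the restriction of a Thom class to the zero section. It is well defined up to a unit of $ku^0(M)$.

\begin{theorem}\label{existence}
Let $m\geq3$. The bundles $Z$ and $\hat Z$ carry T-dual twists if and only if $W$ is spin$^c$ and
\[
u^{m-3}e_{ku}(W)=0\quad\text{in }ku^6(M).
\]
\end{theorem}

\begin{proof}
We must decide when $\deg:g^1(E)\to\ZZ$ is onto.

The classical twists $B\ZZ_2\times K(\ZZ,3)\to BGL_1KU$ map by an equivalence onto the third Postnikov section. The projection $E\to M$ is $(2m-1)$-connected, and $2m-1\geq5$. So for any twist $\sigma$ on $E$ there is a classical twist on $M$ whose pullback has the same image as $\sigma$ in this Postnikov section. Subtracting this pullback does not change the degree, and the difference lifts to $g\langle4\rangle^1(E)$. Thus $\deg$ has the same image on $g^1(E)$ as on $g\langle4\rangle^1(E)$.

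Surjectivity can be tested one prime at a time. By the Adams--Priddy theorem, $\deg$ is therefore onto if and only if the restriction $ku^5(E)\to ku^5(S^{2m-1})=\ZZ$ is onto. Consider the exact sequence
\[
ku^5(E)\xrightarrow{\ \partial\ }\widetilde{ku}{}^6(M^W)\longrightarrow ku^6(M).
\]
It shows that this happens exactly when some class in $\widetilde{ku}{}^6(M^W)$ restricts to a generator on a fibre and vanishes on the zero section.

The reduced cohomology of $M^W$ vanishes below degree $2m$. The cofibre sequences $\Sigma^{2i+2}ku\to\Sigma^{2i}ku\to\Sigma^{2i}\ZZ$, for $3\le i<m$, then show that
\[
u^{m-3}:\widetilde{ku}{}^{2m}(M^W)\to\widetilde{ku}{}^6(M^W)
\]
is bijective. So the classes that restrict to a generator are precisely the classes $u^{m-3}U$ with $U$ a Thom class. They exist if and only if $W$ is spin$^c$, and their restriction to the zero section is $u^{m-3}e_{ku}(W)$.
\end{proof}

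For $m=2$ the degree is detected in $H^3(E;\ZZ)$, and every class in this group comes from a twist. The criterion is then that $W$ be oriented with Euler class $e(W)=0$, as in \cite{BS}.

If the twist on $Z$ is prescribed, we have the following analogue of the equation $\pi_*H=e(\hat V)$.

\begin{proposition}
A twist $\tau$ on $Z$ has a T-dual on $\hat Z$ if and only if $\partial\tau\in\tilde g^2(M^V)$ is the restriction of a class $U\in\tilde g^2(M^W)$ that generates on a fibre.
\end{proposition}

\begin{proof}
If $\sigma$ is a Thom twist extending $\tau$, take $U=\partial\sigma$. Conversely, $U$ vanishes on the zero section because $\partial\tau$ does. So $U=\partial\sigma$ for some Thom twist $\sigma$. Then $\partial(\sigma|_Z-\tau)=0$, so $\sigma|_Z-\tau$ is pulled back from a twist on $M$. Subtract the pullback of that twist from $\sigma$.
\end{proof}

For a given flux a suitable bundle $\hat V$ need not exist \cite{BEM14}. We do not address the problem of finding one.

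\subsection{Lifting cohomological dualities}

Following \cite{BS,LSW}, a \emph{cohomological duality} is a class $\theta\in H^{2m-1}(E;\ZZ)$ that restricts to a generator on each fibre. The two fluxes are $\theta|_Z$ and $\theta|_{\hat Z}$. We say that a twist has \emph{leading term} $\theta$ if it lifts to a class in $g\langle2m-2\rangle^1(E)$ that maps to $\theta$. Such a twist is a Thom twist.

\begin{theorem}\label{lifting}
Let $m\geq3$. A cohomological duality $\theta$ is the leading term of a twist if and only if it lies in the image of $ku^{2m-1}(E)$. This holds in each of the following cases:
\begin{enumerate}
\item $H^*(M;\ZZ)$ is torsion free;
\item $W$ is spin$^c$ and $\dim M\le2m+1$.
\end{enumerate}
The bound in \textup{(2)} cannot be raised.
\end{theorem}

\begin{proof}
At each prime, the Adams--Priddy equivalence identifies $g\langle2m-2\rangle$ with $\Sigma^{2m-2}ku$, and it acts by a unit on the bottom homotopy group. So the images of $g\langle2m-2\rangle^1(E)$ and $ku^{2m-1}(E)$ in $H^{2m-1}(E;\ZZ)$ agree at every prime. Hence they are equal.

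In case (1), $H^*(E;\ZZ)$ is torsion free by the Leray--Hirsch theorem. The Atiyah--Hirzebruch spectral sequence for $ku^*(E)$ collapses rationally, so it collapses.

In case (2), we have $ku^{2m+2}(M)=0$. Therefore $ku^{2m}(M)\to H^{2m}(M;\ZZ)$ is injective and $ku^{2m-1}(M)\to H^{2m-1}(M;\ZZ)$ is onto. The existence of $\theta$ gives $e(W)=0$, so $e_{ku}(W)=0$. A Thom class of $W$ is thus the boundary of a class in $ku^{2m-1}(E)$. After a possible change of sign, the image of this class in cohomology differs from $\theta$ by a class pulled back from $M$. That class also lifts, so $\theta$ does.

Finally, let $M$ be a finite $(2m+2)$-skeleton of $K(\ZZ,2m-1)$, with fundamental class $y$. Take $V$ and $\hat V$ trivial, and put $\theta=y+[S^{2m-1}]$. A constant section pulls $\theta$ back to $y$. This class does not lift to $ku$, because $\beta Sq^2y\neq0$.
\end{proof}

For principal $SU(2)$-bundles we have $m=4$. So their cohomological dualities lift to integral K-theory over every base of dimension at most nine, and over every torsion free base.

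\subsection{Top degree fluxes when the base has torsion}

We now specialise to the setting of \cite{MMS}. Let $M$ be a closed connected oriented $2n$-manifold with $n\geq2$, and let $V$ and $\hat V$ be oriented of rank $2n$. Let $H\in H^{4n-1}(Z;\ZZ)$ and $\hat H\in H^{4n-1}(\hat Z;\ZZ)$ satisfy
\[
\pi_*H=e(\hat V),\qquad\hat\pi_*\hat H=e(V),
\]
where $\pi$ and $\hat\pi$ are the projections. We regard these classes as twists pulled back from $S^{4n-1}$.

\begin{corollary}\label{top}
If $W_3(V)=W_3(\hat V)$, then $K^j_H(Z)\cong K^{j+1}_{\hat H-o(V)}(\hat Z)$. In particular,
\[
K^j_H(Z)\cong K^{j+1}_{\hat H}(\hat Z)
\]
if both bundles are spin$^c$, for instance if $H^3(M;\ZZ)$ has no $2$-torsion. For arbitrary $V$ and $\hat V$, the displayed isomorphism holds after inverting $2$.
\end{corollary}

\begin{proof}
Since $e(W)\in H^{4n}(M;\ZZ)=0$, there is a class $\theta$ whose boundary is the cohomological Thom class $U_V\cup U_{\hat V}$. This Thom class restricts to $U_V\cup e(\hat V)$ on $M^V$, and to $U_{\hat V}\cup e(V)$ on $M^{\hat V}$. The maps $\pi_*$ and $\hat\pi_*$ are bijective in the top degree. So, after a possible change of sign, $\theta|_Z=H$ and $\theta|_{\hat Z}=\hat H$.

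If $W_3(V)=W_3(\hat V)$, then $W$ is spin$^c$. Theorem \ref{lifting} gives a Thom twist with leading term $\theta$. On a complex of dimension $4n-1$, the group $g\langle4n-2\rangle^1$ is equal to $H^{4n-1}$. So the restrictions of the Thom twist are the twists $H$ and $\hat H$, and Theorem \ref{duality} applies.

The same proof works with $KU[1/2]$ in place of $KU$. In that theory every oriented bundle has a Thom class, so $W$ has one and $o(V)$ is trivial.
\end{proof}

\begin{example}\label{counter}
Without a condition on $W_3$, the integral statement is false. Take $M=\RR P^3\times S^1$. Let $\ell_1$ and $\ell_2$ be the nontrivial real line bundles on the two factors, and put
\[
V_0=\ell_1\oplus\ell_2\oplus(\ell_1\otimes\ell_2),\qquad V=V_0\oplus\RR,\qquad\hat V=\RR^4,\qquad H=\hat H=0.
\]
Both Euler classes vanish, so the fluxes and Euler classes are exchanged.

The torsion subgroups of $H^*(M;\ZZ)$ and $K^*(M)$ have order $4$. Hence that of $K^*(\hat Z)$ has order $16$. On the other hand, $K^*(Z)=K^*(M)\oplus\tilde K^*(M^{V_0})$. We have $w_3(V_0)=w_1(\ell_1)^2w_1(\ell_2)\neq0$, so $W_3(V_0)\neq0$. In the Atiyah--Hirzebruch spectral sequence of $M^{V_0}$, the only nonzero differential is $d_3U=W_3(V_0)U$. It leaves torsion of order $2$. So the torsion subgroup of $K^*(Z)$ has order at most $8$, and $K^*(Z)\not\cong K^{*+1}(\hat Z)$.

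For $n\geq3$, multiply the base by $S^{2n-4}$ and add a trivial summand of rank $2n-4$ to both bundles. This doubles all the groups, so it gives an example for every $n$.
\end{example}

\section{Spectral sequences}

We return to the situation of Theorem \ref{main}, with $Y$ empty. For real forms, the spectral sequence of the filtration by degree was computed by Atiyah and Segal \cite{AS} and by Li, Liu and Wang \cite{LLW}; see also \cite{GS}. The question raised in \cite[Remark 4.20]{MMS} is how to relate it to the filtration by skeleta, which is the one seen by K-theory. We omit the sign $w$ from the notation, since it only changes the coefficients.

\subsection{Comparison of the two filtrations}

The complex $(\sC(X),D)$ has two finite filtrations,
\[
\mathcal G^p=\sC^{\geq p}(X)\ \subset\ \mathcal F^p=\sC(X,X^{p-1}).
\]

\begin{lemma}\label{filtrations}
The identity map induces an isomorphism $E_r(\mathcal G)\to E_r(\mathcal F)$ for $r\geq2$.
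\end{lemma}

\begin{proof}
For normalised cochains the two filtrations coincide, so consider forms. We have $\mathcal F^p/\mathcal F^{p+1}=\sC(X^p,X^{p-1})$. This complex vanishes above degree $p$, and its $d$-cohomology is concentrated in degree $p$. Filtering it by degree shows that its $D$-cohomology is the same, and that every class is represented by a $p$-form. Integration over simplices therefore identifies $E_1^p(\mathcal F)$ with the group of simplicial $p$-cochains.

To compute $d_1$, extend such a $p$-form $\omega$ to $X$ and restrict $D\omega$ to $X^{p+1}$. The term $h\omega$ has degree at least $p+3$, so it restricts to zero. By Stokes' theorem, $d_1$ is the simplicial coboundary.

On the other side, $E_1(\mathcal G)=(\sC(X),d)$. The map $E_1(\mathcal G)\to E_1(\mathcal F)$ is integration, which is a quasi-isomorphism by de Rham's theorem. So it induces an isomorphism on $E_2$, and hence on all later pages.
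\end{proof}

\subsection{The higher differentials}

\begin{theorem}\label{massey}
Under the hypotheses of Theorem \ref{main}, the Atiyah--Hirzebruch spectral sequence of $K^*_\tau(X)\otimes\Lambda$ is isomorphic from $E_2=H^*(X;\Lambda)$ onwards to that of $(\sC(X),D)$ filtered by degree. Its even differentials vanish. A class $x\in H^p(X;\Lambda)$ survives to $E_{2r+1}$ if and only if there are cochains $x_p,x_{p+2},\dots,x_{p+2r-2}$, with $x_p$ representing $x$, such that
\begin{equation}\label{system}
dx_{p+2i}+\sum_{j=1}^{i}h_{2j+1}\,x_{p+2i-2j}=0,\qquad0\le i<r.
\end{equation}
In that case $d_{2r+1}x$ is represented by the Massey product
\begin{equation}\label{product}
\sum_{j=1}^{r}h_{2j+1}\,x_{p+2r-2j}.
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} to the skeleta $X^p$ and the pairs $(X^p,X^{p-1})$. Since $\Ch$ commutes with both connecting maps, it is an isomorphism from the Atiyah--Hirzebruch exact couple, tensored with $\Lambda$, to the exact couple of $\mathcal F$. On $E_1$ it is the identity of the simplicial cochains, because on each fibre $\chi$ sends $u^k$ to $u^k$. By Lemma \ref{filtrations} we may replace $\mathcal F$ by $\mathcal G$.

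The even differentials for $\mathcal G$ vanish because $D$ is odd. The class $x$ survives to $E_{2r+1}$ exactly when it has a representative $x_p+x_{p+2}+\cdots$ whose image under $D$ lies in $\mathcal G^{p+2r+1}$. Written out degree by degree, this condition is \eqref{system}. The component of the image in degree $p+2r+1$ is \eqref{product} plus the exact term $dx_{p+2r}$.
\end{proof}

\begin{remark}
Suppose that $\tau$ is pulled back from $S^{2k+1}$. By Remark \ref{classical} we may take $h=H$ homogeneous of degree $2k+1$, with $H^2=0$. The complex then splits according to degree modulo $2k$. Apart from $d_1$, only the differentials $d_{2ks+1}$ can be nonzero, and up to sign \eqref{system} is a defining system for
\[
d_{2ks+1}x\in\pm\langle\underbrace{H,\dots,H}_{s},x\rangle.
\]
For $\Lambda=\RR$ this is the statement asked for in \cite[Remark 4.20]{MMS}. Theorem \ref{massey} shows that it already holds over $\ZZ[1/N!]$.
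\end{remark}

\begin{thebibliography}{99}

\bibitem{Adams} J. F. Adams, \emph{On Chern characters and the structure of the unitary group}, Proc. Cambridge Philos. Soc. 57 (1961), 189--199.

\bibitem{AP} J. F. Adams and S. B. Priddy, \emph{Uniqueness of $BSO$}, Math. Proc. Cambridge Philos. Soc. 80 (1976), 475--509.

\bibitem{ABG} M. Ando, A. Blumberg and D. Gepner, \emph{Twists of K-theory and TMF}, Proc. Sympos. Pure Math. 81 (2010), 27--63.

\bibitem{ABS} M. F. Atiyah, R. Bott and A. Shapiro, \emph{Clifford modules}, Topology 3 (1964), suppl. 1, 3--38.

\bibitem{AS} M. F. Atiyah and G. Segal, \emph{Twisted K-theory and cohomology}, arXiv:math/0510674.

\bibitem{BCMMS} P. Bouwknegt, A. Carey, V. Mathai, M. Murray and D. Stevenson, \emph{Twisted K-theory and K-theory of bundle gerbes}, Comm. Math. Phys. 228 (2002), 17--45.

\bibitem{BEM04} P. Bouwknegt, J. Evslin and V. Mathai, \emph{T-duality: topology change from H-flux}, Comm. Math. Phys. 249 (2004), 383--415.

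\bibitem{BEM14} P. Bouwknegt, J. Evslin and V. Mathai, \emph{Spherical T-duality}, arXiv:1405.5844.

\bibitem{BEM18} P. Bouwknegt, J. Evslin and V. Mathai, \emph{Spherical T-duality and the spherical Fourier--Mukai transform}, arXiv:1502.04444.

\bibitem{Brown} E. H. Brown, \emph{Twisted tensor products, I}, Ann. of Math. 69 (1959), 223--246.

\bibitem{BN} U. Bunke and T. Nikolaus, \emph{Twisted differential cohomology}, arXiv:1406.3231.

\bibitem{BS} U. Bunke and T. Schick, \emph{On the topology of T-duality}, Rev. Math. Phys. 17 (2005), 77--112.

\bibitem{CHU} G. R. Cavalcanti, B. Heemskerk and B. Uribe, \emph{Spherical T-duality: dimension change from higher degree H-flux}, arXiv:2405.14054.

\bibitem{CHL} J. Chuang, J. Holstein and A. Lazarev, \emph{Maurer--Cartan moduli and theorems of Riemann--Hilbert type}, Appl. Categ. Structures 29 (2021).

\bibitem{CG} D. Crowley and X. Gu, \emph{The $p$-local topological period-index problem in dimensions $2p+2$ and below}, arXiv:2611.04265.

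\bibitem{DP} M. Dadarlat and U. Pennig, \emph{Unit spectra of K-theory from strongly self-absorbing $C^*$-algebras}, Algebr. Geom. Topol. 15 (2015), 137--168.

\bibitem{FHTh} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory}, Springer, 2001.

\bibitem{FSS} D. Fiorenza, H. Sati and U. Schreiber, \emph{The character map in (twisted differential) non-abelian cohomology}, arXiv:2009.11909.

\bibitem{FHT} D. S. Freed, M. J. Hopkins and C. Teleman, \emph{Twisted equivariant K-theory with complex coefficients}, arXiv:math/0206257.

\bibitem{GS} D. Grady and H. Sati, \emph{Twisted differential generalized cohomology theories and their Atiyah--Hirzebruch spectral sequence}, arXiv:1711.06650.

\bibitem{LLW} W. Li, X. Liu and H. Wang, \emph{On a spectral sequence for twisted cohomologies}, arXiv:0911.1417.

\bibitem{LSW} J. A. Lind, H. Sati and C. Westerland, \emph{Twisted iterated algebraic K-theory and topological T-duality for sphere bundles}, arXiv:1601.06285.

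\bibitem{Lurie} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{MMS} L. Macdonald, V. Mathai and H. Saratchandran, \emph{On the Chern character in higher twisted K-theory and spherical T-duality}, arXiv:2007.02507.

\bibitem{MM} R. Minasian and G. Moore, \emph{K-theory and Ramond--Ramond charge}, J. High Energy Phys. 11 (1997), 002.

\bibitem{Pennig} U. Pennig, \emph{A noncommutative model for higher twisted K-theory}, arXiv:1502.02807.

\bibitem{Teleman} C. Teleman, \emph{K-theory and the moduli space of bundles on a surface and deformations of the Verlinde algebra}, in Topology, Geometry and Quantum Field Theory, Cambridge Univ. Press, 2004.

\bibitem{Thomas} A. Thomas, \emph{A relation between K-theory and cohomology}, Trans. Amer. Math. Soc. 193 (1974), 133--142.

\end{thebibliography}

\end{document}
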